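\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf\large The Berestycki--Caffarelli--Nirenberg problem for attractive potentials: Critical dimension and optimal growth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Berestycki, Caffarelli and Nirenberg asked whether a bounded sign-changing solution of
$$
-\Delta u=Wu\qquad\text{in }\R^N
$$
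forces $-\Delta-W$ to have negative spectrum. For general potentials this holds only if $N\le2$. For attractive potentials, that is, for $W\ge0$, it was known to fail if $N\ge7$. We settle the attractive case in the remaining dimensions: the answer is positive for $N=3,4$ and negative for $N=5,6$. We also find, in every dimension, the least possible growth of a sign-changing solution when $W\ge0$ and $-\Delta-W\ge0$. The optimal exponent is $0.749\ldots$ for $N=3$, zero for $N=4$, and $-\frac{N-2}2$ for $N\ge5$. For $(-\Delta)^s-W$ with $0<s<\frac N2$, the answer in the attractive case is positive exactly when $N\le 2+2s$.
\end{abstract}

\noindent{\small{\bf AMS Subject Classifications}: 35B53; 35J10; 35R11; 31B15.}

\tableofcontents

\section{Introduction}

Many rigidity results for entire solutions of elliptic equations rest on a linear principle: if a Schr\"odinger operator is nonnegative, then its solutions of sufficiently slow growth cannot change sign. This principle underlies the proofs of De Giorgi's conjecture in dimensions two and three, see \cite{AC,BCN,GG}. In this context, Berestycki, Caffarelli and Nirenberg \cite{BCN} raised the following question. Suppose that $W$ is smooth and bounded, and that
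\begin{equation}\label{eq:local}
-\Delta u=Wu\qquad\text{in }\R^N
\end{equation}
has a bounded solution which changes sign. Must $-\Delta-W$ have negative spectrum? They showed that it must if $N\le2$. Counterexamples were found by Ghoussoub and Gui \cite{GG} for $N\ge7$, and then by Barlow \cite{B} for $N\ge3$.

This paper deals with \emph{attractive} potentials $W\ge0$, which arise for instance when an equation $-\Delta U=f(U)$ with nondecreasing $f$ is linearized. The potential of Ghoussoub and Gui is attractive, and the dimension seven in their example is explained by the critical Hardy potential $\frac{(N-2)^2}{4|x|^2}$. For this potential, \eqref{eq:local} is solved away from the origin by $x_1|x|^{\tau-1}$ with $\tau=\sqrt{N-1}-\frac{N-2}2$, and $\tau\le0$ precisely if $N\ge7$. Barlow's theorem imposes no sign on the potential. To our knowledge, the question for $W\ge0$ has remained open in dimensions $3\le N\le6$. Our first result answers it.

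\begin{theorem}\label{thm:A}
\begin{enumerate}
\item[(i)] Let $N\in\{3,4\}$ and $0\le W\in L^\infty_{loc}(\R^N)$. If \eqref{eq:local} has a bounded sign-changing solution, then $\int|\nabla\varphi|^2dx<\int W\varphi^2dx$ for some $\varphi\in C_c^\infty(\R^N)$.
\item[(ii)] Let $N\ge5$. There is a smooth bounded $W\ge0$ such that $-\Delta-W\ge0$ and \eqref{eq:local} has a smooth sign-changing solution which tends to zero at infinity.
\end{enumerate}
\end{theorem}

We obtain this theorem from a sharp result on the growth of solutions, and our method applies to all powers of the Laplacian. So let $N\ge1$ and $0<s<\frac N2$, and let $(-\Delta)^s$ be the operator with Fourier symbol $|\xi|^{2s}$. We call $W$ \emph{admissible} if $0\le W\in L^\infty_{loc}(\R^N)$ and
\begin{equation}\label{eq:adm}
\int_{\R^N}W\varphi^2\,dx\le\int_{\R^N}\varphi\,(-\Delta)^s\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\R^N).
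\end{equation}
For $\tau<2s$, we denote by $\cS_\tau(W)$ the space of continuous functions $u:\R^N\to\R$ such that $u(x)=O(|x|^\tau)$ as $|x|\to\infty$ and
\begin{equation}\label{eq:sol}
\int_{\R^N}u\,(-\Delta)^s\varphi\,dx=\int_{\R^N}Wu\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\R^N).
\end{equation}
With $\psi=\Gamma'/\Gamma$ denoting the digamma function, we put
\begin{equation}\label{eq:F}
F(\tau)=\pi\tan\frac{\pi\tau}2-\pi-2\psi(1+\tau)+2\psi\Bigl(\frac12\Bigr),\qquad\frac12\le\tau<1.
\end{equation}
Since $\psi'(1+\tau)\le\frac{\pi^2}6$, the function $F$ is strictly increasing. Moreover, $F(\frac12)=-4$ and $F(\tau)\to\infty$ as $\tau\to1$. Hence $F$ has a unique zero $\kappa$. Numerically, $\kappa=0.749\ldots$

\begin{theorem}\label{thm:B}
Let $s=1$ and $N\ge3$, and put
$$
\kappa_3=\kappa,\qquad\kappa_4=0,\qquad\kappa_N=-\frac{N-2}2\quad\text{for }N\ge5.
$$
\begin{enumerate}
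\item[(i)] If $W$ is admissible, then every $u\in\cS_{\kappa_N}(W)\setminus\{0\}$ is strictly positive or strictly negative.
\item[(ii)] For every $\tau\in(\kappa_N,2)$, there is a smooth admissible $W$ with $W(x)\le C(1+|x|)^{-2}$ such that $\cS_\tau(W)$ contains a sign-changing function.
\end{enumerate}
\end{theorem}

For $N\ge5$, part (i) is known and requires no sign condition on $W$, see \cite{BCN,P}. By part (ii), the sign condition does not improve the exponent in these dimensions. In dimension three, on the other hand, it raises the known exponent $-\frac12$ to $0.749\ldots$, and in dimension four it raises $-1$ to $0$.

For general $s$, the decisive parameter is the exponent
$$
\gamma:=N-2s
$$
of the Riesz kernel. The main theorem of the paper reads as follows.

\begin{theorem}\label{thm:C}
Let $N\ge1$ and $0<s<\frac N2$.
\begin{enumerate}
\item[(i)] (Liouville property) Suppose that
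\begin{equation}\label{eq:cases}
\gamma\le2\ \text{ and }\ \tau=0,\qquad\text{or}\qquad\gamma=1\ \text{ and }\ \tau=\kappa.
\end{equation}
If $W$ is admissible and $u\in\cS_\tau(W)$ vanishes at some point, then $u\equiv0$. In particular, $\dim\cS_\tau(W)\le1$.
\item[(ii)] (Counterexamples) Suppose that one of the following holds:
$$
\begin{array}{ll}
{\rm(a)}\ \gamma=1\text{ and }\tau>\kappa;\qquad&{\rm(b)}\ \gamma=2\text{ and }\tau>0;\\[1mm]
{\rm(c)}\ 2<\gamma<3\text{ and }\tau=0;\qquad&{\rm(d)}\ \gamma\ge3\text{ and }\tau>-\frac\gamma2.
\end{array}
$$
Then there exist a smooth admissible $W$ with $W(x)\le C(1+|x|)^{-2s}$, a number $\tau'<\min\{\tau,2s\}$ and a function $u\in\cS_{\tau'}(W)$ which is odd in $x_1$ and positive for $x_1>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Thus, for $(-\Delta)^s-W$ with $W\ge0$, the question of \cite{BCN} has a positive answer if and only if $N\le2+2s$. For $s=\frac12$ this means $N\le3$, and for $s=2$ it means $N\le6$.
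\item[(ii)] The Liouville property requires no symmetry, decay or global bound for $W$. The potentials in the counterexamples are supported in two thin opposite cones.
\item[(iii)] For $\gamma\in\{1,2\}$, Theorem~\ref{thm:C} gives the optimal growth exponent and includes the endpoint. For other values of $\gamma$ and $s\ne1$, we decide the question on bounded solutions but do not determine the optimal exponent.
\end{itemize}
\end{remark}

Here is a consequence for semilinear equations. It involves no sign or convexity assumption on the nonlinearity.

\begin{corollary}\label{cor:D}
Let $N\in\{3,4\}$, let $f\in C^1(\R)$ be nondecreasing, and let $U\in C^2(\R^N)$ solve $-\Delta U=f(U)$. If $-\Delta-f'(U)\ge0$ and $|\nabla U(x)|=O(|x|^{\kappa_N})$ as $|x|\to\infty$, then $U$ is affine.
\end{corollary}

Let us compare our approach with earlier work. The classical argument tests the quadratic form with $\eta|u|$ and yields the error term $\int u^2|\nabla\eta|^2dx$. For a bounded solution, this term can in general be made small only if $N\le2$. Extensions of the argument are given in \cite{AC,DKS} and, in the form of a comparison principle, by Pinchover \cite{P}. The sharpness of the growth conditions for the associated divergence form operators is studied in \cite{M,V}. These results do not use the sign of the potential.

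We use the sign to pass to the Birman--Schwinger form of \eqref{eq:adm}, which is nonlocal even for $s=1$. There we derive an inequality modelled on the ground state representation of Frank, Lieb and Seiringer \cite{FLS} for the fractional Hardy operator. It contains an interaction term between the positive and the negative part of $u$. Terms of this type are familiar from the stability theory of nonlocal minimal surfaces, see \cite{CSV}. After inserting a power weight and symmetrizing, we apply the triangle inequality, much as in Lieb's bound on the ionization of atoms \cite{L}. The worst case turns out to be the one where the positive and negative parts of $Wu$ are concentrated on two opposite rays. This configuration gives exact equality when $\gamma=2$, it determines $\kappa$ when $\gamma=1$, and it is the model for the counterexamples.

In Section~\ref{sec:ineq} we represent solutions as potentials and prove the weighted inequality. Section~\ref{sec:rays} treats its kernel for power weights. Theorem~\ref{thm:C}(i) and Corollary~\ref{cor:D} are proved in Section~\ref{sec:liouville}. In Section~\ref{sec:examples} we construct the counterexamples and deduce Theorems~\ref{thm:A} and~\ref{thm:B}. The appendix contains two standard facts on Riesz potentials in the form needed here.

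\medskip
\noindent{\bf Notation.} The open ball of radius $R$ about the origin is $B_R$. We write $G(x)=|x|^{-\gamma}$, and $c_0>0$ is the constant for which $c_0G$ is the fundamental solution of $(-\Delta)^s$. We frequently use that
\begin{equation}\label{eq:far}
|G(x-y)-G(y)|\le C|x|\,|y|^{-\gamma-1}\qquad\text{for }|y|\ge2|x|.
\end{equation}
For a signed measure $\mu$, we write $\mu=\mu^+-\mu^-$ and $|\mu|=\mu^++\mu^-$, and $\mu|_E$ is its restriction to a set $E$.

\section{Entire solutions and a weighted integral inequality}\label{sec:ineq}

Throughout this section we assume that
\begin{equation}\label{eq:standing}
W\text{ is admissible},\qquad0\le\tau<\min\{1,2s\},\qquad u\in\cS_\tau(W),\qquad u(0)=0,
\end{equation}
and we set
$$
d\mu=c_0Wu\,dx,\qquad a=\frac\gamma2+\tau.
$$
By Lemma~\ref{lem:BS}, we have
\begin{equation}\label{eq:BS}
c_0\iint G(x-y)\,(W|f|)(x)\,(W|f|)(y)\,dxdy\le\int Wf^2\,dx
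\end{equation}
for every measurable $f$. Taking for $f$ the characteristic function of $B_R$, and using that $G(x-y)\ge(2R)^{-\gamma}$ for $x,y\in B_R$, we get
\begin{equation}\label{eq:morrey}
\int_{B_R}W\,dx\le CR^\gamma\qquad\text{for all }R>0.
\end{equation}

\begin{lemma}\label{lem:rep}
We have
\begin{equation}\label{eq:rep}
u(x)=\int\bigl(G(x-y)-G(y)\bigr)\,d\mu(y)\qquad\text{for }x\in\R^N,
\end{equation}
and $\int|G(x-y)-G(y)|\,d|\mu|(y)$ is locally bounded in $x$. Moreover, there is a constant $C_1$ such that, for all $x\in\R^N\setminus\{0\}$ and $R>0$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
|u(x)|\le C_1|x|^\tau,\qquad|\mu|(B_R)\le C_1R^{\gamma+\tau},\\
\iint_{B_R\times B_R}G(x-y)\,d|\mu|(x)d|\mu|(y)\le C_1R^{\gamma+2\tau}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:morrey}, we have $|\mu|(B_R)\le CR^{\gamma+\tau}$ for $R\ge1$. So Lemma~\ref{lem:pot} applies to $f=c_0Wu$, and the function $U$ defined there is the right hand side of \eqref{eq:rep}. By density and \eqref{eq:decay}, the identity \eqref{eq:sol} extends to Schwartz functions $\varphi$. Hence $\int(u-U)(-\Delta)^s\varphi\,dx=0$ for all such $\varphi$. Every function with Fourier transform in $C_c^\infty(\R^N\setminus\{0\})$ has the form $(-\Delta)^s\varphi$, so $u-U$ is a polynomial. The mean of $|u-U|$ over $B_R$ is $o(R)$, and $u(0)=U(0)=0$. Therefore $u=U$.

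The first bound in \eqref{eq:bounds} holds for $|x|\le1$ by Lemma~\ref{lem:pot} and for $|x|\ge1$ by assumption. The second follows from the first and \eqref{eq:morrey}. The third follows in the same way, once \eqref{eq:BS} is applied to $f=u1_{B_R}$.
\end{proof}

Let $\sigma=\sigma(x,y)$ be the sign of $u(x)u(y)$, so that $\sigma=\pm1$ almost everywhere with respect to $|\mu|\otimes|\mu|$. For a function $\eta\ge0$ we define the symmetric kernel
\begin{equation}\label{eq:k}
k_\eta(x,y)=\sigma\Bigl[\bigl(\eta(x)-\sigma\eta(y)\bigr)^2G(x-y)-\eta(x)^2G(y)-\eta(y)^2G(x)\Bigr].
\end{equation}
Expanding the square gives
\begin{equation}\label{eq:k2}
\begin{aligned}
k_\eta(x,y)={}&\sigma\eta(x)^2\bigl(G(x-y)-G(y)\bigr)+\sigma\eta(y)^2\bigl(G(x-y)-G(x)\bigr)\\
&-2\eta(x)\eta(y)G(x-y).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:basic}
Let $\eta$ be a measurable function with bounded support and $0\le\eta(x)\le|x|^{-a}$. Then $k_\eta$ is integrable with respect to $|\mu|\otimes|\mu|$, and
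$$
\iint k_\eta(x,y)\,d|\mu|(x)d|\mu|(y)\ge0.
$$
\end{proposition}

\begin{proof}
We have $\eta^2|u|\le C_1|x|^{-\gamma-\tau}$ and $\gamma+\tau<N$. Since $W$ is locally bounded, it follows that $\int\eta^2d|\mu|<\infty$. By \eqref{eq:BS} with $f=\eta u$ and by \eqref{eq:rep},
\begin{align*}
\iint\eta(x)\eta(y)G(x-y)\,d|\mu|(x)d|\mu|(y)&\le\int\eta^2u\,d\mu\\
&=\iint\sigma\,\eta(x)^2\bigl(G(x-y)-G(y)\bigr)\,d|\mu|(x)d|\mu|(y).
\end{align*}
The last integral converges absolutely by Lemma~\ref{lem:rep}. We add the same inequality with $x$ and $y$ interchanged and use \eqref{eq:k2}.
\end{proof}

\section{Power weights and reduction to two opposite rays}\label{sec:rays}

We now examine the kernel \eqref{eq:k} for the weight $\eta(x)=|x|^{-a}$. For distinct $x,y\in\R^N\setminus\{0\}$, let
$$
t=\ln\frac{|x|}{|y|},\qquad q=\frac{|x-y|}{\sqrt{|x||y|}}.
$$
Then $k_\eta(x,y)=(|x||y|)^{-\gamma-\tau}K_\sigma(t,q)$, where
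\begin{equation}\label{eq:K}
\begin{aligned}
K_+(t,q)&=4\sinh^2(at/2)\,q^{-\gamma}-2\cosh\tau t,\\
K_-(t,q)&=-4\cosh^2(at/2)\,q^{-\gamma}+2\cosh\tau t.
\end{aligned}
\end{equation}
The triangle inequality states that
\begin{equation}\label{eq:triangle}
2|\sinh(t/2)|\le q\le2\cosh(t/2).
\end{equation}
Equality holds on the left exactly if $x$ and $y$ lie on the same ray from the origin, and on the right exactly if they lie on opposite rays. The aim of the section is the following result.

\begin{proposition}\label{prop:major}
Assume \eqref{eq:cases}. There are bounded, continuous, even functions $H_\pm$ on $\R$ with the following properties.
\begin{enumerate}
\item[(i)] $K_\pm(t,q)\le H_\pm(t)$ for all distinct $x,y\in\R^N\setminus\{0\}$.
\item[(ii)] If $|x|\ne|y|$ and $K_+(t,q)=H_+(t)$, then $\gamma\ge1$, and $x,y$ lie on the same ray.
\item[(iii)] For all finite nonnegative measures $m_\pm$ on $\R$,
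$$
\int H_+*m_+\,dm_++\int H_+*m_-\,dm_-+2\int H_-*m_+\,dm_-\le0.
$$
\end{enumerate}
\end{proposition}

For the case $\tau=\kappa$ we need two lemmas. If $f$ is even and integrable on $\R$, we write $\hat f(\xi)=\int_\R f(t)\cos\xi t\,dt$. For $0<b<1$ we have (see \cite[Section 3.981]{GR})
\begin{equation}\label{eq:h}
h_b(t):=\frac{\sinh bt}{\sinh t},\qquad\hat h_b(\xi)=\frac{\pi\sin\pi b}{\cosh\pi\xi+\cos\pi b}.
\end{equation}

\begin{lemma}\label{lem:g}
Let $\frac12\le\tau<1$, $a=\frac12+\tau$ and $g(t)=\dfrac{1-e^{-a|t|}}{2\sinh(|t|/2)}$. Then
$$
\hat g(\xi)\cosh\pi\xi\ge\hat g(0)=2\psi(1+\tau)-2\psi\Bigl(\frac12\Bigr)\ge4\qquad\text{for all }\xi\in\R.
$$
\end{lemma}

\begin{proof}
For $t>0$ we have $g(t)=(e^{-t/2}-e^{-(1+\tau)t})/(1-e^{-t})$, so Gauss' integral formula for $\psi$ gives the value of $\hat g(0)$. It is at least $2\psi(\frac32)-2\psi(\frac12)=4$.

Dividing \eqref{eq:h} by $b$ and letting $b\to0$, we see that $t/\sinh t$ has a positive Fourier transform. Hence $\frac t{2\sinh(t/2)}=\int\cos\zeta t\,d\rho(\zeta)$ for a probability measure $\rho$, and
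$$
g(t)=e^{-|t|/2}+\int_1^a\int e^{-b|t|}\cos\zeta t\,d\rho(\zeta)\,db.
$$
The transform of $e^{-|t|/2}$ is $4/(1+4\xi^2)$. For $b\ge1$, the transform of $e^{-b|t|}\cos\zeta t$ is
$$
\frac b{b^2+(\xi-\zeta)^2}+\frac b{b^2+(\xi+\zeta)^2}\ge\frac{2b}{b^2+\zeta^2+\xi^2}\ge\frac1{1+\xi^2}\cdot\frac{2b}{b^2+\zeta^2},
$$
by the convexity of $r\mapsto1/r$. Consequently $\hat g(\xi)\ge\hat g(0)/(1+4\xi^2)$. It remains to note that $\cosh\pi\xi\ge1+\frac{\pi^2}2\xi^2\ge1+4\xi^2$.
\end{proof}

\begin{lemma}\label{lem:PQ}
Let $\frac12\le\tau<1$, $a=\frac12+\tau$ and
\begin{equation}\label{eq:H}
H_+(t)=\frac{\cosh at-1}{|\sinh(t/2)|}-2\cosh\tau t,\qquad H_-(t)=-\frac{\cosh at+1}{\cosh(t/2)}+2\cosh\tau t.
\end{equation}
Then $P=\frac12(H_++H_-)$ and $Q=\frac12(H_+-H_-)$ are continuous and decay exponentially. Moreover, for all $\xi\in\R$,
$$
\hat P(\xi)\cosh\pi\xi\le\hat P(0)=F(\tau)\qquad\text{and}\qquad\hat Q(\xi)<0.
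$$
\end{lemma}

\begin{proof}
Let $t>0$. Using $\frac1{\sinh(t/2)}\pm\frac1{\cosh(t/2)}=\frac{2e^{\pm t/2}}{\sinh t}$, we compute
\begin{align*}
2P(t)\sinh t&=e^{\tau t}+e^{-(1+\tau)t}-2e^{t/2},\\
2Q(t)\sinh t&=e^{-\tau t}+e^{-(1+\tau)t}-2e^{-t/2}-2\sinh\bigl((1-\tau)t\bigr),\\
2g(t)\sinh t&=e^{t/2}+e^{-t/2}-e^{-\tau t}-e^{-(1+\tau)t}.
\end{align*}
Adding the third line to each of the first two yields
$$
P=h_\tau-h_{1/2}-g,\qquad Q=h_{1/2}-h_{1-\tau}-g.
$$
This proves the continuity and the decay. By \eqref{eq:h} and Lemma~\ref{lem:g}, it also gives $\hat P(0)=F(\tau)$. Since $-1<\cos\pi\tau\le0$, we further have
$$
\hat P(\xi)\cosh\pi\xi=\frac{\pi\sin\pi\tau\,\cosh\pi\xi}{\cosh\pi\xi+\cos\pi\tau}-\pi-\hat g(\xi)\cosh\pi\xi\le\frac{\pi\sin\pi\tau}{1+\cos\pi\tau}-\pi-\hat g(0)=\hat P(0).
$$
Finally, $\hat h_{1-\tau}>0$ implies that $\hat Q(\xi)\cosh\pi\xi\le\pi-4<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:major}]
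Suppose first that $\gamma\le2$ and $\tau=0$, so that $a=\frac\gamma2\le1$. We take $H_+\equiv-1$ and $H_-\equiv1$. With $r=e^{|t|}$ and $t\neq0$,
\begin{equation}\label{eq:subadd}
\frac{4\sinh^2(at/2)}{|2\sinh(t/2)|^{\gamma}}=\Bigl(\frac{r^a-1}{(r-1)^a}\Bigr)^2,\qquad\frac{4\cosh^2(at/2)}{(2\cosh(t/2))^{\gamma}}=\Bigl(\frac{r^a+1}{(r+1)^a}\Bigr)^2.
\end{equation}
As $r\mapsto r^a$ is subadditive, the first quantity is at most $1$ and the second is at least $1$. Together with \eqref{eq:K} and \eqref{eq:triangle}, this gives (i) for $t\neq0$. For $t=0$ we have $K_+=-2$ and $K_-\le2-2^{2-\gamma}\le1$. If $\gamma<2$, the first quantity in \eqref{eq:subadd} is strictly less than $1$. If $\gamma=2$ and $t\ne0$, then $K_+=H_+$ requires equality on the left of \eqref{eq:triangle}. This proves (ii). The expression in (iii) equals $-(m_+(\R)-m_-(\R))^2$.

Suppose now that $\gamma=1$ and $\tau=\kappa$. We take $H_\pm$ from \eqref{eq:H}. Then $H_+$ is the value of $K_+$ at $q=2|\sinh(t/2)|$, and $H_-$ is the value of $K_-$ at $q=2\cosh(t/2)$. So (i) and (ii) follow from \eqref{eq:triangle}. With $m=m_++m_-$ and $n=m_+-m_-$, the expression in (iii) equals
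$$
\int P*m\,dm+\int Q*n\,dn.
$$
Since $F(\kappa)=0$, Lemma~\ref{lem:PQ} shows that $-P$ and $-Q$ are continuous integrable functions with nonnegative Fourier transforms. They are therefore positive definite, and (iii) follows.
\end{proof}

\section{The Liouville theorem}\label{sec:liouville}

In this section we assume \eqref{eq:cases}. Then $0\le\tau<\min\{1,2s\}$, because $\gamma=1$ implies $2s=N-1\ge1$.

\subsection{A scale invariant deficit}

For distinct $x,y\in\R^N\setminus\{0\}$ we define
$$
D(x,y)=(|x||y|)^{-\gamma-\tau}\bigl(H_+(t)-K_+(t,q)\bigr)\ge0,
$$
and we put $D(x,x)=0$. The function $D$ is continuous off the diagonal, lower semicontinuous, and homogeneous of degree $-2(\gamma+\tau)$. For a nonnegative Radon measure $\nu$ on $\R^N\setminus\{0\}$, let
$$
\cD(\nu)=\iint D(x,y)\,d\nu(x)d\nu(y).
$$

\begin{lemma}\label{lem:sphere}
Suppose that $\cD(\nu)=0$ and that $\iint_{E\times E}G(x-y)\,d\nu(x)d\nu(y)<\infty$ for every compact $E\subset\R^N\setminus\{0\}$. Then the support of $\nu$ is contained in a sphere centered at the origin.
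\end{lemma}

\begin{proof}
By continuity, $D(x,y)=0$ for all distinct $x,y$ in the support. Suppose that the support contains two points of different norms. By Proposition~\ref{prop:major}(ii), we then have $\gamma\ge1$, and both points lie on one ray. Any other point of the support differs in norm from at least one of them, so it lies on this ray as well.

Choose a compact segment $E$ of the ray with length one and $\nu(E)>0$. Cutting $E$ into $2^j$ equal pieces and applying the Cauchy--Schwarz inequality, we obtain
$$
(\nu\otimes\nu)\bigl(\{(x,y)\in E\times E:\ |x-y|\le2^{-j}\}\bigr)\ge2^{-j}\nu(E)^2\qquad\text{for all }j\ge0.
$$
Since $\gamma\ge1$, this forces $\iint_{E\times E}G(x-y)\,d\nu(x)d\nu(y)=\infty$, a contradiction.
\end{proof}

Now assume \eqref{eq:standing} in addition. For $R>0$, the rescaled functions $u_R(x)=R^{-\tau}u(Rx)$ and $W_R(x)=R^{2s}W(Rx)$ again satisfy \eqref{eq:standing}. The associated measure is given by $\mu_R(E)=R^{-\gamma-\tau}\mu(RE)$, and \eqref{eq:bounds} holds for $u_R$ and $\mu_R$ with the same constant $C_1$. Moreover,
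\begin{equation}\label{eq:scale}
\cD(\mu_R^\pm|_E)=\cD(\mu^\pm|_{RE})
\end{equation}
for Borel sets $E$. We put
$$
T(R)=\int_{|y|\ge1}|y|^{-\gamma-1}\,d|\mu_R|(y).
$$
A dyadic decomposition and \eqref{eq:bounds} show that
\begin{equation}\label{eq:tail}
\int_{|y|\ge L}|y|^{-\gamma-1}\,d|\mu_R|(y)\le CL^{\tau-1}\qquad\text{for all }L,R>0.
\end{equation}
In particular, $T$ is bounded.

\begin{proposition}\label{prop:deficit}
There is a constant $C$ such that
$$
\cD(\mu^+|_{B_R})+\cD(\mu^-|_{B_R})\le C\,T(R)\qquad\text{for all }R>0.
$$
\end{proposition}

\begin{proof}
By \eqref{eq:scale} it suffices to treat $R=1$, provided that the constants depend only on $N$, $s$, $\tau$ and $C_1$. We apply Proposition~\ref{prop:basic} with
$$
\eta(x)=|x|^{-a}\min\{1,(2-|x|)_+\}.
$$
The space $\R^N\times\R^N$ is the disjoint union of $B_1\times B_1$, the sets
$$
\Omega_1=\{|x|\ge\tfrac12,\ |y|\ge\tfrac12\}\setminus(B_1\times B_1),\qquad\Omega_2=\{|x|<\tfrac12,\ |y|\ge1\},
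$$
and the image of $\Omega_2$ under $(x,y)\mapsto(y,x)$.

\smallskip
\emph{The set $B_1\times B_1$.} Here $\eta(x)=|x|^{-a}$, so Proposition~\ref{prop:major}(i) gives
$$
k_\eta(x,y)\le(|x||y|)^{-\gamma-\tau}H_\sigma(t)-1_{\{\sigma=1\}}D(x,y).
$$
The measures $|x|^{-\gamma-\tau}\mu^\pm|_{B_1}$ are finite, because their densities are at most $c_0C_1|x|^{-\gamma}W$. Let $m_\pm$ be their images under $x\mapsto\ln|x|$. Proposition~\ref{prop:major}(iii) then yields
\begin{equation}\label{eq:part0}
\iint_{B_1\times B_1}k_\eta\,d|\mu|d|\mu|\le-\cD(\mu^+|_{B_1})-\cD(\mu^-|_{B_1}).
\end{equation}

\emph{The set $\Omega_1$.} By symmetry we may assume that $|x|\le|y|$, and so $|y|\ge1$. If $|x|\ge2$, then $k_\eta=0$. If $|x|<2$, we claim that $k_\eta(x,y)\le C|y|^{-\gamma-1}$. For $|y|\ge4$ this follows from \eqref{eq:k2} and \eqref{eq:far}, since $\eta(y)=0$. For $|y|<4$, the last two terms in \eqref{eq:k} are bounded. The first term is nonpositive if $\sigma=-1$. If $\sigma=1$, it is at most $C|x-y|^{2-\gamma}\le C$, since $\eta$ is Lipschitz outside $B_{1/2}$ and $\gamma\le2$. This proves the claim, and therefore
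\begin{equation}\label{eq:part1}
\iint_{\Omega_1}k_\eta\,d|\mu|d|\mu|\le C|\mu|(B_2)\,T(1)\le C\,T(1).
\end{equation}

\emph{The set $\Omega_2$.} We drop the last term in \eqref{eq:k2} and use \eqref{eq:far}. Since also $\eta(y)^2G(x-y)\le C|y|^{-\gamma-1}$ on $\Omega_2$, we find that
$$
k_\eta(x,y)\le C\bigl(|x|^{1-2a}+1\bigr)|y|^{-\gamma-1}-\sigma\eta(y)^2G(x).
$$
As $1-2a+\gamma+\tau=1-\tau>0$, the bounds \eqref{eq:bounds} give $\int_{B_{1/2}}(|x|^{1-2a}+1)\,d|\mu|\le C$. Hence
\begin{equation}\label{eq:part2}
\iint_{\Omega_2}k_\eta\,d|\mu|d|\mu|\le C\,T(1)-I\int_{|y|\ge1}\eta^2\,d\mu\le C(1+|I|)\,T(1),
\end{equation}
where $I=\int_{B_{1/2}}G\,d\mu$. To bound this signed integral, we write \eqref{eq:rep} as
$$
I=-u(x)+\int_{B_{1/2}}G(x-y)\,d\mu(y)+\int_{|y|\ge1/2}\bigl(G(x-y)-G(y)\bigr)\,d\mu(y)
$$
and average over $x\in B_{1/4}$. By \eqref{eq:bounds}, \eqref{eq:far}, \eqref{eq:tail} and the local integrability of $G$, we obtain $|I|\le C$.

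\smallskip
The integral of $k_\eta$ over the whole space is nonnegative by Proposition~\ref{prop:basic}. So the assertion follows from \eqref{eq:part0}, \eqref{eq:part1} and \eqref{eq:part2}.
\end{proof}

\subsection{The blow-down argument}

At the critical growth rate, the bounds \eqref{eq:bounds} only show that $T$ is bounded. We now use the finiteness of the deficit to show that $T$ tends to zero along a sequence.

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
After a translation, we may assume that $u(0)=0$, so that \eqref{eq:standing} holds. Since $T$ is bounded, Proposition~\ref{prop:deficit} gives $\cD(\mu^\pm)<\infty$.

By \eqref{eq:bounds}, there is a sequence $R_n\to\infty$ along which $\mu^\pm_{R_n}$ converge vaguely on $\R^N\setminus\{0\}$ to nonnegative Radon measures $\nu_\pm$. The products $\mu^\pm_{R_n}\otimes\mu^\pm_{R_n}$ then converge vaguely to $\nu_\pm\otimes\nu_\pm$. Let $A=\{r_1<|x|<r_2\}$ with $0<r_1<r_2$. By lower semicontinuity, \eqref{eq:scale} and the finiteness of $\cD(\mu^\pm)$,
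$$
\cD(\nu_\pm|_A)\le\liminf_{n\to\infty}\cD(\mu^\pm|_{R_nA})=0.
$$
Likewise, the third bound in \eqref{eq:bounds} gives $\iint_{A\times A}G(x-y)\,d\nu_\pm(x)d\nu_\pm(y)<\infty$. By Lemma~\ref{lem:sphere}, both measures $\nu_\pm$ are supported in some ball $B_\lambda$. Hence $|\mu_{R_n}|(\{\lambda\le|y|\le L\})\to0$ for every $L>\lambda$. In combination with \eqref{eq:tail}, this shows that
$$
T(\lambda R_n)=\lambda^{1-\tau}\int_{|y|\ge\lambda}|y|^{-\gamma-1}\,d|\mu_{R_n}|(y)\to0\qquad\text{as }n\to\infty.
$$
A second application of Proposition~\ref{prop:deficit} now gives $\cD(\mu^\pm)=0$. By \eqref{eq:bounds} and Lemma~\ref{lem:sphere}, each of the measures $\mu^\pm$ is concentrated on a sphere. Since they are absolutely continuous, $\mu=0$, and \eqref{eq:rep} shows that $u\equiv0$.

It follows that the linear map $u\mapsto u(0)$ is injective on $\cS_\tau(W)$, and so $\dim\cS_\tau(W)\le1$.
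\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The potential $W=f'(U)$ is continuous and admissible for $s=1$, and all partial derivatives of $U$ belong to $\cS_{\kappa_N}(W)$. This space has dimension at most one by Theorem~\ref{thm:C}(i). Hence $U$ and $W$ depend only on $x\cdot e$ for some unit vector $e$. If $W\not\equiv0$, then $\int_{B_R}W\,dx\ge cR^{N-1}$ for some $c>0$ and all large $R$, which contradicts \eqref{eq:morrey}. So $W\equiv0$. Thus $\nabla U$ is harmonic with sublinear growth, and therefore constant.
\end{proof}

\section{Existence of sign-changing solutions}\label{sec:examples}

In this section we assume that $\gamma\ge1$, so that $N\ge2$. We fix $\tau$ with $-\frac\gamma2<\tau<\min\{1,2s\}$ and write $a=\frac\gamma2+\tau>0$ as before. Let
\begin{equation}\label{eq:J}
J(a)=\int_\R\Bigl[\frac{\cosh at-1}{|2\sinh(t/2)|^\gamma}-\frac{\cosh at+1}{(2\cosh(t/2))^\gamma}\Bigr]dt\ \in(-\infty,\infty].
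\end{equation}
The integrand is bounded below, and it decays exponentially because $a<\frac\gamma2+1$. We shall prove the following criterion.

\begin{proposition}\label{prop:example}
If $J(a)>0$, then the conclusion of Theorem~\ref{thm:C}(ii) holds.
\end{proposition}

\subsection{Hardy potentials supported in two thin cones}

For $y=(y_1,y')\in\R^N$, let $\bar y=(-y_1,y')$. The kernels
$$
G^\pm(x,y)=G(x-y)\pm G(x-\bar y)
$$
are positive when $x_1,y_1>0$. For $0<\eps\le\frac12$ and $e_1=(1,0,\dots,0)$, we consider the cap and the cone
$$
\Sigma=\{\theta\in\mathbb S^{N-1}:|\theta-e_1|\le\eps\},\qquad\cC=\{r\theta:r>0,\ \theta\in\Sigma\}.
$$
We write $f\asymp g$ if $f/g$ lies between two positive constants on $\cC$.

\begin{lemma}\label{lem:hom}
Suppose that $J(a)>0$. Then there exist $\eps\in(0,\frac12]$, $\beta\in(0,a)$, $\lambda\in(0,1)$ and a smooth function $\omega$ on $\mathbb S^{N-1}$, positive in the interior of $\Sigma$ and zero elsewhere, with the following property. For $V_0(y)=|y|^{-2s}\omega(y/|y|)$, there are functions $v\asymp|x|^{-\gamma/2}$, $z_0\asymp|x|^{-\gamma/2}$ and $z\asymp|x|^{\beta-\gamma/2}$ such that, on $\cC$,
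\begin{equation}\label{eq:hom}
\begin{gathered}
\int_\cC G^+(\cdot,y)V_0v\,dy=v,\qquad\int_\cC G^-(\cdot,y)V_0z_0\,dy=\lambda z_0,\\
\int_\cC G^-(\cdot,y)V_0z\,dy=z.
\end{gathered}
\end{equation}
Moreover, the last integral is at most $C|x|^{\beta-\gamma/2}$ at every point $x$ with $x_1>0$.
\end{lemma}

\begin{proof}
For $\theta\in\mathbb S^{N-1}$ with $\theta_1>0$, $\vartheta\in\Sigma$ and $t\in\R$, put
$$
q=(2\cosh t-2\theta\cdot\vartheta)^{1/2},\qquad\bar q=(2\cosh t-2\theta\cdot\bar\vartheta)^{1/2}.
$$
For $0\le\beta\le a$ we define
$$
\Lambda^+(\theta,\vartheta)=\int_\R(q^{-\gamma}+\bar q^{-\gamma})\,dt,\qquad\Lambda^-_\beta(\theta,\vartheta)=\int_\R(q^{-\gamma}-\bar q^{-\gamma})\cosh\beta t\,dt.
$$
The substitution $x=r\theta$, $y=re^t\vartheta$ shows that, for nonnegative functions $\phi$ on $\Sigma$,
\begin{equation}\label{eq:polar}
\int_\cC G^-(x,y)\,|y|^{-2s+\beta-\gamma/2}\,\phi(y/|y|)\,dy=r^{\beta-\gamma/2}\int_\Sigma\Lambda_\beta^-(\theta,\vartheta)\phi(\vartheta)\,d\vartheta.
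\end{equation}
The same formula with $\beta=0$ holds for $G^+$ and $\Lambda^+$.

We have $q^2=4\sinh^2(t/2)+|\theta-\vartheta|^2$ and $\bar q^2-q^2=4\theta_1\vartheta_1$. In particular,
\begin{equation}\label{eq:qdiff}
0\le q^{-\gamma}-\bar q^{-\gamma}\le Ce^{-(1+\gamma/2)|t|}\qquad\text{for }|t|\ge1.
\end{equation}
Fix $\delta\in(\gamma-1,N-1)$. It follows that, uniformly in $\beta\in[0,a]$,
\begin{equation}\label{eq:weak}
\Lambda^+(\theta,\vartheta)+\Lambda^-_\beta(\theta,\vartheta)+|\partial_\beta\Lambda^-_\beta(\theta,\vartheta)|\le C|\theta-\vartheta|^{-\delta}.
\end{equation}
On $\Sigma\times\Sigma$, the kernels $\Lambda^+$ and $\Lambda_\beta^-$ are symmetric and bounded below by a positive constant.

Next, for $\theta\ne\vartheta$ we have
$$
\Lambda_a^-(\theta,\vartheta)-\Lambda^+(\theta,\vartheta)=\int_\R\bigl[(\cosh at-1)\,q^{-\gamma}-(\cosh at+1)\,\bar q^{-\gamma}\bigr]dt.
$$
As $\theta,\vartheta\to e_1$, the integrand converges for $t\neq0$ to the one in \eqref{eq:J}. It is uniformly bounded below for $|t|\le1$, and by \eqref{eq:qdiff} it has an integrable majorant for $|t|\ge1$. By Fatou's lemma, the lower limit of the integral is at least $J(a)>0$. We may thus fix $\eps$ so small that
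\begin{equation}\label{eq:order}
\Lambda_0^-<\Lambda^+<\Lambda_a^-\qquad\text{on }\Sigma\times\Sigma,\text{ off the diagonal.}
\end{equation}

Choose any $\omega$ with the stated smoothness and support. On $L^2(\Sigma,\omega\,d\vartheta)$, consider the integral operators $A^+$ and $A_\beta^-$ with kernels $\Lambda^+$ and $\Lambda^-_\beta$ relative to the measure $\omega\,d\vartheta$. By \eqref{eq:weak} the kernels are weakly singular. So these operators are compact and self-adjoint, and $\beta\mapsto A^-_\beta$ is continuous in norm. Since the kernels are positive, the norm of each operator is an eigenvalue with a nonnegative eigenfunction. Iterating the eigenvalue equation finitely many times shows that this eigenfunction is bounded. We define it at every point of $\Sigma$ by the eigenvalue equation, and it is then also bounded below by a positive constant.

Testing with these eigenfunctions, we infer from \eqref{eq:order} that $\|A_0^-\|<\|A^+\|<\|A_a^-\|$. We multiply $\omega$ by a constant to achieve $\|A^+\|=1$. Then $\lambda:=\|A_0^-\|\in(0,1)$, and $\|A_\beta^-\|=1$ for some $\beta\in(0,a)$. Let $v$, $z_0$ and $z$ be the homogeneous extensions of the eigenfunctions of $A^+$, $A_0^-$ and $A_\beta^-$, with degrees $-\frac\gamma2$, $-\frac\gamma2$ and $\beta-\frac\gamma2$. Now \eqref{eq:hom} follows from \eqref{eq:polar}, and the last assertion follows from \eqref{eq:polar} and \eqref{eq:weak}.
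\end{proof}

\subsection{Removal of the singularity at the origin}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
We use the objects provided by Lemma~\ref{lem:hom}, and we extend $V_0$ and $v$ to the reflected cone as even functions of $x_1$. Let $\chi$ be a smooth radial function with $0\le\chi\le1$ which vanishes near the origin and equals $1$ outside $B_1$. We put
$$
V=\chi V_0,\qquad W=V/c_0.
$$
Then $W$ is smooth and even in $x_1$, and $0\le W(x)\le C(1+|x|)^{-2s}$.

We first check that $W$ is admissible. By \eqref{eq:hom}, we have $G*(Vv)\le v$ on the support of $V$. For measurable $f$, the inequality
$$
2|f(x)f(y)|\le f(x)^2\frac{v(y)}{v(x)}+f(y)^2\frac{v(x)}{v(y)}
$$
therefore gives
$$
\iint G(x-y)(V|f|)(x)(V|f|)(y)\,dxdy\le\int Vf^2\,\frac{G*(Vv)}v\,dx\le\int Vf^2\,dx.
$$
This is \eqref{eq:BS}, and $W$ is admissible by Lemma~\ref{lem:BS}.

To construct the solution, we consider the order preserving operator
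$$
\cT f(x)=\int_\cC G^-(x,y)V(y)f(y)\,dy
$$
on nonnegative functions on $\cC$. By \eqref{eq:hom}, we have $\cT z\le z$. Since $z/z_0\asymp|x|^\beta$ and $\beta>0$, there is $M>0$ such that $\underline z:=(z-Mz_0)_+$ vanishes on $\cC\cap B_1$ and is positive for large $|x|$. In particular $V\underline z=V_0\underline z$, and \eqref{eq:hom} yields
$$
\cT\underline z=\int_\cC G^-(\cdot,y)V_0\underline z\,dy\ge(z-M\lambda z_0)_+\ge\underline z.
$$
Hence the iterates $\cT^n\underline z$ increase to a function $u$ with $\underline z\le u\le z$ and $u=\cT u$ on $\cC$.

We extend $u$ to $\R^N$ by the formula $u(x)=\int_\cC G^-(x,y)Vu\,dy$. The extension is odd in $x_1$ and positive for $x_1>0$. By the last assertion of Lemma~\ref{lem:hom}, it satisfies $|u(x)|\le C|x|^{\tau'}$ with $\tau'=\beta-\frac\gamma2<\tau$. The function $Vu$ is odd in $x_1$ and locally bounded, and $\int_{B_R}|Vu|\,dy\le CR^{\gamma+\max\{\tau',0\}}$ for $R\ge1$. Since $G(\bar y)=G(y)$, we may write
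$$
u(x)=\int_{\R^N}\bigl(G(x-y)-G(y)\bigr)V(y)u(y)\,dy.
$$
Lemma~\ref{lem:pot} now shows that $u$ is continuous and satisfies \eqref{eq:sol}. Thus $u\in\cS_{\tau'}(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Decreasing $\tau$ if necessary, we may assume that $\tau<1$ in cases (a) and (b), and that $\tau\le0$ in case (d). In cases (a) and (b), the number $2s=N-\gamma$ is a positive integer. So $\tau<\min\{1,2s\}$ in all cases, and by Proposition~\ref{prop:example} it suffices to verify that $J(a)>0$.

In case (a), the integrand in \eqref{eq:J} is the function $P$ of Lemma~\ref{lem:PQ}. Hence $J(a)=F(\tau)>0$.

In case (b), we have $a>1$. The integrand vanishes identically for $a=1$, and for each $t\ne0$ it is strictly increasing in $a$.

In case (c), we have $a=\frac\gamma2>1$, and the integrand is one half of the difference of the two quantities in \eqref{eq:subadd}. Since $r\mapsto r^a$ is now strictly superadditive, the first of them is larger than $1$ and the second is smaller than $1$.

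In case (d), the first term of the integrand behaves like $\frac{a^2}2|t|^{2-\gamma}$ near $t=0$. Hence $J(a)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $s=1$, so that $\gamma=N-2$. For $N=3,4$, Theorem~\ref{thm:B}(i) is contained in Theorem~\ref{thm:C}(i). For $N\ge5$ we use the following result from \cite[Section 3]{P}, see also \cite[Theorem 1.7]{BCN}. If $W\in L^p_{loc}(\R^N)$ for some $p>\frac N2$, if $-\Delta-W\ge0$, and if $u$ solves \eqref{eq:local} with $u_+\not\equiv0$ and $u_+(x)=O(|x|^{(2-N)/2})$ at infinity, then $u$ is a ground state, and in particular $u>0$. We apply this to $u$ or $-u$. Theorem~\ref{thm:B}(ii) follows from cases (a), (b) and (d) of Theorem~\ref{thm:C}(ii).

Theorem~\ref{thm:A}(i) follows from Theorem~\ref{thm:B}(i), since $\kappa_3,\kappa_4\ge0$. For Theorem~\ref{thm:A}(ii), we apply Theorem~\ref{thm:B}(ii) with $\tau\in(\kappa_N,0)$. The solution is smooth by elliptic regularity.
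\end{proof}

\section{Appendix}

\subsection{Appendix A. The Birman--Schwinger inequality}

\begin{lemma}\label{lem:BS}
A function $0\le W\in L^\infty_{loc}(\R^N)$ is admissible if and only if \eqref{eq:BS} holds for all measurable $f$.
\end{lemma}

\begin{proof}
Write $\|\varphi\|_s^2=\int\varphi(-\Delta)^s\varphi\,dx$. Since $s<\frac N2$, the space $C_c^\infty(\R^N)$ is dense in $\dot H^s(\R^N)$. For bounded $h$ with compact support, Plancherel's theorem therefore gives
\begin{equation}\label{eq:dual}
c_0\iint G(x-y)h(x)h(y)\,dxdy=\sup\Bigl\{\Bigl(\int h\varphi\,dx\Bigr)^2:\ \varphi\in C_c^\infty(\R^N),\ \|\varphi\|_s=1\Bigr\}.
\end{equation}
Let $W$ be admissible, and let $f$ be bounded with compact support. The Cauchy--Schwarz inequality gives $(\int W|f|\varphi\,dx)^2\le\|\varphi\|_s^2\int Wf^2dx$, so \eqref{eq:BS} follows from \eqref{eq:dual} with $h=W|f|$. It extends to all measurable $f$ by monotone convergence.

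Conversely, assume \eqref{eq:BS} and let $\varphi\in C_c^\infty(\R^N)$. Then \eqref{eq:dual} with $h=W\varphi$ gives $(\int W\varphi^2dx)^2\le\|\varphi\|_s^2\int W\varphi^2dx$, which implies \eqref{eq:adm}.
\end{proof}

\subsection{Appendix B. Riesz potentials of slowly decaying functions}

Recall that every Schwartz function $\varphi$ satisfies
\begin{equation}\label{eq:decay}
|(-\Delta)^s\varphi(x)|\le\frac{C_\varphi}{(1+|x|)^{N+2s}},\qquad\int(-\Delta)^s\varphi\,dx=0,\qquad c_0\,G*(-\Delta)^s\varphi=\varphi,
\end{equation}
where $C_\varphi$ is controlled by finitely many Schwartz seminorms of $\varphi$.

\begin{lemma}\label{lem:pot}
Let $0\le\tau<\min\{1,2s\}$, and let $f\in L^\infty_{loc}(\R^N)$ satisfy $\int_{B_R}|f|\,dy\le CR^{\gamma+\tau}$ for $R\ge1$. Put
$$
U(x)=\int\bigl(G(x-y)-G(y)\bigr)f(y)\,dy,\qquad U^*(x)=\int|G(x-y)-G(y)|\,|f(y)|\,dy.
$$
Then $U^*$ is locally bounded, and its mean over $B_R$ is $O(R^\tau\ln R)$ as $R\to\infty$. The function $U$ is continuous, with $U(0)=0$ and $|U(x)|\le C|x|^\tau$ for $0<|x|\le1$. Moreover, for all Schwartz functions $\varphi$,
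$$
c_0\int U(-\Delta)^s\varphi\,dx=\int f\varphi\,dx.
$$
\end{lemma}

\begin{proof}
Let $R\ge2$ and $x\in B_R$. By \eqref{eq:far} and a dyadic decomposition, the region $|y|\ge2R$ contributes at most $C|x|R^{\tau-1}$ to $U^*(x)$, and its contribution to $U$ is Lipschitz in $B_R$. The contribution of $B_{2R}$ to $U^*$ is bounded because $f$ is locally bounded. Its mean over $B_R$ is at most
$$
CR^{-\gamma}\int_{B_{2R}}|f|\,dy+\int_{B_{2R}}G\,|f|\,dy\le CR^\tau\ln R.
$$
The Riesz potential $G*(f1_{B_{2R}})$ is locally H\"older continuous of every order less than $\min\{1,2s\}$. This proves the assertions on $U^*$, the continuity of $U$, and the bound near the origin.

Since $\tau<2s$, the function $U^*(x)(1+|x|)^{-N-2s}$ is integrable. Hence Fubini's theorem applies to $\int U(-\Delta)^s\varphi\,dx$, and the last assertion follows from \eqref{eq:decay}.
\end{proof}

\end{document}
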